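\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Lef}{\mathrm{Lef}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\chari}{\mathrm{char}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ao}{\mathbb{A}^1}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ql}{\mathbb{Q}_l}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemm}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Automorphisms of Cubics via Intersection Numbers]{Automorphisms of Cubics and Their Fano Varieties of Lines via Intersection Numbers}
\author{Claude}
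\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Pan's theorem that automorphisms are detected by $l$-adic cohomology for cubic threefolds and fourfolds with at most one node, and for the Fano varieties of lines of the smooth ones. The main step expresses the Lefschetz number of an automorphism, tame or wild, in terms of its Jordan form. The proof uses no crystalline cohomology, no lifting to characteristic zero and no complex geometry, and it also covers characteristic two.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A Torelli theorem produces isomorphisms of varieties from isomorphisms of their cohomology. The matching uniqueness statement comes down to the following.

\begin{question}
If an automorphism of a variety acts trivially on cohomology, must it be the identity?
\end{question}

The answer is yes for curves of genus at least two \cite{DM} and for K3 surfaces (see for instance \cite{Ogus}), and no for certain Enriques surfaces \cite{MN}. Pan \cite[Theorem 1.2]{Pan} answered it for cubics of dimension three and four and for their varieties of lines. We give a simpler proof of his theorem, with fewer restrictions on the characteristic.

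Throughout, $k$ is an algebraically closed field, $l$ is a prime invertible in $k$, and $\Ho^i(X)$ means $\Ho^i_{\text{\'et}}(X,\Ql)$, with Tate twists omitted. A \emph{node}, or ordinary double point, is a double point whose projectivized tangent cone is a smooth quadric.

\begin{theorem}\label{main}
Let $X\subset\PP^{n+1}$ be a cubic over $k$ of dimension $n=3$ or $4$, smooth except for at most one node.
\begin{enumerate}
\item The map $\Aut(X)\to\Aut(\Ho^n(X))$ is injective if $X$ is smooth, or if $n=3$, or if $\chari(k)\neq3$.
\item If $X$ is smooth and $F$ is its Fano variety of lines, then the map $\Aut(F)\to\Aut(\Ho^{n-2}(F))$ is injective.
\end{enumerate}
\end{theorem}

In \cite{Pan} the characteristics $2$ and $3$ are excluded for nodal cubics, and characteristic $2$ is excluded for Fano surfaces. We do not revisit the application to complex fourfolds of small middle Picard number given there.

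For smooth cubics, Theorem \ref{main} is read off from a trace formula.

\begin{theorem}\label{trace}
Let $X=\{f=0\}\subset\PP^{n+1}$ be a smooth hypersurface of degree $d$ and dimension $n\geq1$, and let $g\in\GL_{n+2}(k)$ satisfy $f\circ g=f$. Let $q$ be the largest power of $\chari(k)$ dividing $d$, with $q=1$ in characteristic zero. Let $m_{\zeta,j}$ be the number of Jordan blocks of $g$ with eigenvalue $\zeta$ and size at least $j$. Then
\[
\Tr\bigl(g^*,\Ho^n_{\mathrm{prim}}(X)\bigr)=\frac{(-1)^n}{d}\sum_{\zeta^d=1}\ \sum_{j=1}^{q}(1-d)^{m_{\zeta,j}}.
\]
\end{theorem}

Over $\mathbb C$ this formula is due to Ch\^enevert \cite[Corollary 2.5]{Che}. The closest predecessor of our argument is the work of Javanpeykar and Loughran \cite{JL}. They deduce faithfulness from the size of a Lefschetz number, for automorphisms of smooth hypersurfaces of order prime to the characteristic. As they point out, their proof breaks down for wild automorphisms, whose fixed schemes need not be smooth. We handle these by intersecting on the logarithmic product of Kato and Saito \cite{KS}. There the intersection of graph and diagonal does not depend on the equation $f$.

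The earlier proofs known to us that cover wild automorphisms of all smooth cubic fourfolds are those of Pan and of Chen, Pan and Zhang \cite{CPZ}. They pass to crystalline cohomology, lift the automorphism to characteristic zero by means of \cite{PanL} and infinitesimal Torelli, and then deform it to a general cubic. For the other cases of the theorem, \cite{Pan} also uses the Albanese embedding of the Fano surface, the torsion-freeness of the N\'eron--Severi group of the Fano fourfold, and faithfulness for K3 surfaces. None of these is needed here, nor is the finiteness of $\Aut(X)$.

The paper is arranged as follows. In Section 2 we prove Theorem \ref{trace} and treat smooth cubics.

In Section 3 we reduce the statement for $F$ to the statement for $X$, by following the lines through the generic point of $X$. The usual reduction, due to Charles \cite{Cha} and used in \cite[Section 4]{Pan}, is not available in characteristic three, see Remark \ref{three}.

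In Section 4 we treat nodal cubics, by applying the computation of Section 2 on a quadric.

\section{Automorphisms of Smooth Cubics}

The Picard group of any hypersurface of dimension at least three in projective space is freely generated by $\OO(1)$ \cite[IV, Corollary 3.2]{Har}. So the automorphisms of the cubics in Theorem \ref{main} are linear. After scaling, each is given by a matrix that fixes the equation.

For an automorphism $g$ of a smooth projective variety $M$, with graph $\Gamma_g$, the Lefschetz trace formula \cite[VI, Theorem 12.3]{Mil} reads
\[
\Lef(g,M):=\sum_i(-1)^i\,\Tr(g^*,\Ho^i(M))=\Gamma_g\cdot\Delta_M .
\]
We use three standard properties of Segre classes.
\begin{itemize}
\item[(S1)] Let $M_1,M_2$ be smooth subvarieties of complementary dimensions in a smooth projective variety $B$, with intersection scheme $Z$. Then $M_1\cdot M_2=\int c(N_{M_1/B})\cap s(Z,M_2)$ \cite[Proposition 6.1(a)]{Ful}.
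\item[(S2)] For a closed subscheme $Z$ of a smooth variety $M$, the class $c(T_M)\cap s(Z,M)$ depends only on $Z$ \cite[Example 4.2.6]{Ful}.
\item[(S3)] If $I_Z=u\cdot I_{Z'}$ for a nonzero regular function $u$ on $M$, then $s(Z,M)=[u=0]+s(Z',M)$. This is the residual formula \cite[Proposition 9.2]{Ful} for a principal divisor.
\end{itemize}

Fix $d\geq1$. Let $Z$ be a projective scheme with hyperplane class $h$. Embed it in any smooth variety $M$ and put
\[
\epsilon(Z)=\int\frac{c(T_M)}{1+dh}\cap s(Z,M).
\]
By (S2) the choice of $M$ does not matter. For projective space we get the coefficient of $h^{m-1}$ in $(1+h)^m/(1+dh)$, namely
\[
e(m):=\epsilon(\PP^{m-1})=\frac{1-(1-d)^m}{d}.
\]

\begin{prop}\label{log}
Let $M\subset\PP(V)$ be a smooth projective variety, and let $f$ be a form of degree $d$ cutting out a smooth divisor $D\subset M$. Suppose that $g\in\GL(V)$ preserves $M$ and that $f(gx)=f(x)$ on $M$. Then
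\[
\Lef(g,M)-\Lef(g,D)=\epsilon(Z),
\]
where $Z$ is the scheme $\{(x,\lambda)\in M\times\ao : gx=\lambda x,\ \lambda^d=1\}$.
\end{prop}

Since $x$ determines $\lambda$, we may regard $Z$ as a closed subscheme of $M$. The first half of the proof is an easy case of the trace formula for open varieties in \cite{KS}.

\begin{proof}
Let $\beta:B\to M\times M$ be the blow-up along $D\times D$, with exceptional divisor $E$. Thus $B$ is the divisor $tf(x)=sf(y)$ in the $\PP^1$-bundle over $M\times M$ formed by the triples
\[
(x,y,[s:t])\sim(ax,by,[a^ds:b^dt]).
\]
The maps $\delta(x)=(x,x,[1:1])$ and $\gamma(x)=(x,gx,[1:1])$ embed $M$ in $B$. We compute $\gamma(M)\cdot\delta(M)$ in two ways.

First, $\beta^{-1}(\Gamma_g)$ is the divisor $(t-s)f(x)=0$ in $M\times\PP^1$. It is reduced and has the expected dimension. Hence $\beta^*\Gamma_g=\gamma(M)+\Sigma$, where $\Sigma$ is the inverse image of $\Gamma_{g|_D}$ under $E\to D\times D$. Since $\delta(M)$ meets $E$ transversally in $\delta(D)$, the projection formula gives
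\[
\beta^*\Gamma_g\cdot\delta(M)=\Lef(g,M),\qquad
\Sigma\cdot\delta(M)=(\Sigma\cdot\delta(D))_E=\Lef(g,D).
\]
So $\gamma(M)\cdot\delta(M)=\Lef(g,M)-\Lef(g,D)$.

Second, for points with values in any $k$-algebra, $\gamma(x)$ lies in $\delta(M)$ exactly when $gx=\lambda x$ with $\lambda^d=1$. So the intersection scheme is $Z$. Along $\delta(M)$, the relative tangent bundle of the $\PP^1$-bundle is trivial and the normal bundle of $B$ is $\OO_M(d)$. Therefore $c(N_{\delta(M)/B})=c(T_M)/(1+dh)$, and (S1) gives $\gamma(M)\cdot\delta(M)=\epsilon(Z)$.
\end{proof}

\begin{lemm}\label{jordan}
If $M=\PP(V)$, then $\epsilon(Z)=\sum_{\zeta^d=1}\sum_{j=1}^q e(m_{\zeta,j})$, in the notation of Theorem \ref{trace}.
\end{lemm}

\begin{proof}
The scheme $Z$ is a disjoint union of pieces $Z_\zeta$, one for each root $\zeta$ of $\lambda^d-1$. On $Z_\zeta$ put $u=\lambda-\zeta$. The equations become $u^q=0$ and $(g-\zeta)x=ux$. They kill the coordinates of the Jordan blocks with eigenvalue other than $\zeta$. On a block of size $a$ with eigenvalue $\zeta$ they read
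\[
x_2=ux_1,\quad\ldots,\quad x_a=ux_{a-1},\quad 0=ux_a .
\]
Let $a_1,\dots,a_m$ be the sizes of these blocks, so that $m=m_{\zeta,1}$. Keeping only the first coordinate of each block, we find
\[
Z_\zeta\cong Z(q;a_1,\dots,a_m):=\{u^q=u^{a_1}y_1=\dots=u^{a_m}y_m=0\}\subset\PP^{m-1}\times\ao ,
\]
compatibly with $h$. Every equation is divisible by $u$, so (S3) gives
\[
\epsilon\bigl(Z(q;a_1,\dots,a_m)\bigr)=e(m)+\epsilon\bigl(Z(q-1;a_1-1,\dots,a_m-1)\bigr).
\]
On the last scheme the coordinates $y_i$ with $a_i=1$ vanish, and by (S2) we may discard them. This leaves $m_{\zeta,2}$ coordinates, and we repeat. After $q$ steps the scheme is empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trace}]
By the weak Lefschetz theorem and duality, $\Ho^*(X)$ is the direct sum of $\Ho^n_{\mathrm{prim}}(X)$ and the span of $1,h,\dots,h^n$. Proposition \ref{log} and Lemma \ref{jordan} therefore give
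\begin{equation}\label{sum}
1-(-1)^n\,\Tr\bigl(g^*,\Ho^n_{\mathrm{prim}}(X)\bigr)=\Lef(g,\PP^{n+1})-\Lef(g,X)=\sum_{\zeta,j}e(m_{\zeta,j}).
\end{equation}
The sum has $d$ terms, and the formula follows.
\end{proof}

\begin{cor}\label{smooth}
Let $X$ be a smooth cubic of dimension $n=3$ or $4$. Then $\Aut(X)$ acts faithfully on $\Ho^n(X)$.
\end{cor}

\begin{proof}
Suppose that $g$ acts trivially. Comparing \eqref{sum} for $g$ and for the identity gives $\sum e(m_{\zeta,j})=e(n+2)$. For $d=3$ we have
\[
e(1),\dots,e(6)=1,\ -1,\ 3,\ -5,\ 11,\ -21,
\]
so $|e(m)|/m<|e(n+2)|/(n+2)$ for $1\leq m<n+2$. Since $\sum m_{\zeta,j}\leq n+2$, some $m_{\zeta,j}$ equals $n+2$. Then $g$ is a scalar matrix.
\end{proof}

\section{Automorphisms of Fano Varieties of Lines}

In this section $X=\{f=0\}\subset\PP(V)$ is a smooth cubic of dimension $n=3$ or $4$. Let $G\subset\PP(\wedge^2V)$ be the Grassmannian of lines and $U\subset V\otimes\OO_G$ its tautological bundle, so that $U^\vee=U(1)$. The Fano variety $F$ is the zero scheme of the section $\sigma$ of $\Sym^3U^\vee$ given by $f$. In every characteristic it is smooth and connected of dimension $2n-4$ \cite[Section 1]{AK}. Let
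\[
X\xleftarrow{\ \pi\ }P=\{(x,L)\in X\times F: x\in L\}\xrightarrow{\ \rho\ }F
\]
be the universal line, a $\PP^1$-bundle over $F$.

For $x\in X$ write
\[
f(tx+v)=t^2f_1(v)+tf_2(v)+f(v),
\]
where $f_1(v)=\sum v_i\,\partial_if(x)$ and $f_2(v)=\sum x_i\,\partial_if(v)$. The tangent lines at $x$ form a linear space $\Lambda_x=\PP(x\wedge\ker f_1)\cong\PP^{n-1}$ contained in $G$. The fiber $\pi^{-1}(x)=F\cap\PP(x\wedge V)$ is the subscheme $f_2=f=0$ of $\Lambda_x$. In particular $\pi$ is surjective.

The next two lemmas are classical over $\mathbb C$, see \cite{CG,Huy}. We include proofs valid in all characteristics; the second follows the method of \cite{AK}.

\begin{lemm}\label{avoid}
A general line of $X$ misses any given closed subset $Y\subset X$ of codimension at least two.
\end{lemm}

\begin{proof}
Since $\Pic(X)$ is generated by $\OO(1)$, the tangent hyperplane section $tf_2+f=0$ is integral. So $\pi^{-1}(x)$ has dimension $n-3$ unless $f_1$ divides $f_2$, in which case it has dimension $n-2$.

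Suppose that $f_1$ divides $f_2$ for all $x$ on a complete curve $T\subset X$. The form $f_1$ is quadratic in $x$ and never zero, while $f_2$ is linear in $x$. Thus $f_2/f_1$ is a section of $V^\vee\otimes\OO_T(-1)$, and so vanishes. Two points of $T$ then give two independent linear relations among the $n+2$ partials of $f$. Hence $f$ and its partials have a common zero in $\PP^{n+1}$, which contradicts smoothness.

So only finitely many fibers have dimension $n-2$. It follows that $\dim\pi^{-1}(Y)\leq2n-5<\dim F$.
\end{proof}

\begin{lemm}\label{canonical}
If $n=3$, then $F$ is embedded by its complete canonical system. Hence every automorphism of $F$ extends to the linear span of $F$.
\end{lemm}

\begin{proof}
Put $\mathcal E=(\Sym^3U^\vee)^\vee$. As $\det\mathcal E=\OO_G(-6)$ and $\omega_G=\OO_G(-5)$, we have $\omega_F=\OO_F(1)$. By the Koszul resolution it remains to see that $\Ho^j(G,(\wedge^j\mathcal E)(1))=0$ for $1\leq j\leq4$. For $j=4$ this group is $\Ho^4(G,\omega_G)=0$, and for $j=3$ it is dual to $\Ho^3(G,\mathcal E)$.

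Pull back to $\PP(U)$, which is a $\PP^3$-bundle over $\PP^4$. There $U^\vee$ is an extension of $R=\OO_{\PP^4}(1)$ by the relative hyperplane bundle $N$ with direct image $\Omega^1_{\PP^4}(1)$. So $\mathcal E(1)$, $(\wedge^2\mathcal E)(1)$ and $\mathcal E$ are filtered by line bundles $R^aN^b$. Those with $b<0$ have no cohomology in degrees $\leq2$. They have none at all if moreover $b\geq-3$, as is the case for $\mathcal E$. The remaining ones are $R^{-2}N$, $R^{-1}$, $R^{-4}$ and $R^{-3}$, which have no cohomology.
\end{proof}

\begin{prop}\label{induced}
Let $\varphi\in\Aut(F)$. If $n=4$, assume that $\varphi^*\OO_F(1)$ is numerically equivalent to $\OO_F(1)$. Then $\varphi$ is induced by an automorphism of $X$.
\end{prop}

\begin{proof}
Let $K=k(X)$ and let $\eta\in X(K)$ be the generic point. Put $\Lambda=\Lambda_\eta$ and $C=\pi^{-1}(\eta)\subset F_K$. Since $P$ is integral, $C$ is an integral $K$-scheme of dimension $n-3$. It is therefore the complete intersection in $\Lambda$ of the quadric $Q=\{f_2=0\}$ and the cubic $f=0$.

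\emph{Step 1: $\varphi|_C$ extends to a linear embedding $j:\Lambda\to\PP(\wedge^2V_K)$.} For $n=3$ this follows from Lemma \ref{canonical}. For $n=4$, the curve $C$ has degree $6$ and arithmetic genus $4$, and $\omega_C=\OO_C(1)$. The bundle $\mathcal M=\varphi^*\OO_F(1)|_C$ also has degree $6$. A plane sextic has arithmetic genus $10$, so $\varphi(C)$ lies in no plane. Thus the Pl\"ucker coordinates span a subspace of dimension at least $4$ in $\Ho^0(C,\mathcal M)$. By Riemann--Roch,
\[
h^0(\omega_C\otimes\mathcal M^{-1})=h^0(\mathcal M)-3>0.
\]
As $C$ is integral, $\mathcal M\cong\OO_C(1)$. Our subspace is then the whole of the four-dimensional space $\Ho^0(C,\OO(1))=\Ho^0(\Lambda,\OO(1))$, which gives $j$.

\emph{Step 2: $j(Q)$ lies in $G_K$ but not in $F_K$.} Every quadric of $\Lambda$ containing $C$ contains $Q$, and $G$ is cut out by quadrics. So $j(Q)\subset G_K$. Suppose that $j(Q)\subset F_K$. If $n=3$, then $j$ comes from a projective transformation preserving $F$, so $Q\subset F_K\cap\Lambda=C$, which is false. If $n=4$, then $\varphi^{-1}j$ embeds $Q$ in $F_K$ and is the identity on $C$. This gives a surjection of twisted conormal sheaves
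\[
N^\vee_{C/F_K}(1)\longrightarrow N^\vee_{C/Q}(1)=\OO_C(-2).
\]
The source is globally generated, because $C$ is a linear section of $F_K$. This is again a contradiction.

\emph{Step 3: the lines of $\varphi(C)$ pass through a point $y\in X(K)$.} By Step 2, the section $j^*\sigma$ on $Q$ is nonzero and vanishes on the cubic divisor $C$. Dividing it by the equation of $C$, we obtain
\[
0\neq\tau\in\Ho^0(Q,j^*\Sym^3U)\subset\Ho^0(Q,\OO_Q)\otimes_k\Sym^3V=\Sym^3V_K .
\]
This constant tensor lies in $\bigcap_L\Sym^3U_L=\Sym^3\bigl(\bigcap_LU_L\bigr)$, where $L$ runs over the $\overline K$-points of $j(Q)$. So these lines have a common point $y$, necessarily unique, and $\tau$ is proportional to $y^3$.

Scale $y$ so that one coordinate is $1$. The coefficients of $\tau$ show that $3y_i$ and $y_i^3$ lie in $K$ for all $i$. Hence $y$ is $K$-rational if $\chari(k)\neq3$. In characteristic $3$ they show that $[K(y):K]$ is a power of $3$. It is also a power of $2$: the quadric $Q$ has two distinct points over an extension of degree dividing $4$, and $y$ is the intersection of the corresponding lines. So $y$ is $K$-rational in all cases. It lies on $X$ since the lines of $\varphi(C)$ do.

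\emph{Step 4: $y$ depends linearly on $\eta$.} The point $y$ is a rational map $g:X\dashrightarrow X$ such that $g(x)\in\varphi(L)$ whenever $x\in L$ and $g(x)$ is defined. It is given by forms of some degree $m$ with base locus of codimension at least two. By Lemma \ref{avoid}, no point lies on all lines, so $m\geq1$. By the same lemma a general line $L$ misses the base locus, so $g$ maps it onto $\varphi(L)$ with degree $m$. In particular $g$ is dominant.

Define $g'$ and $m'$ in the same way from $\varphi^{-1}$. The point $z=g'g(\eta)$ satisfies $z\wedge a=0$ at the generic point $a$ of $C$. This condition is linear in $a$, and $C$ is integral and spans $\Lambda$. So $z$ lies on every line of $\Lambda$, that is, $z=\eta$. Hence $g'g=\Id$ and $mm'=1$. Thus $g$ is a linear automorphism of $X$, and $\varphi(L)=g(L)$ for all $L$.
\end{proof}

\begin{theorem}\label{fano}
The group $\Aut(F)$ acts faithfully on $\Ho^{n-2}(F)$.
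\end{theorem}

\begin{proof}
Let $\varphi$ act trivially. If $n=4$, it fixes the class of $\OO_F(1)$. So in both dimensions Proposition \ref{induced} shows that $\varphi$ comes from some $g\in\Aut(X)$. By Corollary \ref{smooth}, it suffices to prove that $\xi=g^*\alpha-\alpha$ is zero for every $\alpha\in\Ho^n(X)$. We use the standard argument for the injectivity of the Abel--Jacobi map, compare \cite{BD} and \cite[Section 2.5]{Huy}.

We have $h\cup\xi=0$, since $g$ acts trivially on $\Ho^{n+2}(X)$. We also have $\rho_*\pi^*\xi=(\varphi^*-\Id)\rho_*\pi^*\alpha=0$. By the projective bundle formula, $\pi^*\xi=\rho^*\theta$ for some $\theta\in\Ho^n(F)$. Then
\[
\theta=\rho_*(\pi^*h\cup\rho^*\theta)=\rho_*\pi^*(h\cup\xi)=0.
\]
Finally, $\pi^*$ is injective because $\pi$ is a surjection of smooth projective varieties. So $\xi=0$.
\end{proof}

\begin{remark}\label{three}
For projective automorphisms of $F$ and $\chari(k)\neq3$, Proposition \ref{induced} is due to Charles \cite{Cha}. He recovers $G$ as the intersection of the quadrics containing $F$. That description fails in characteristic $3$. There the quotient of $\Sym^3U^\vee$ by the subbundle of cubes is $U^\vee(1)=U(2)\subset V\otimes\OO_G(2)$. So $\sigma$ yields quadrics which contain $F$ but do not all vanish at a line transverse to $X$.
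\end{remark}

\section{Lefschetz Cubics}

Let $X$ be a Lefschetz cubic of dimension $n=3$ or $4$, that is, a cubic whose only singularity is a node $o$. Taking $o=[1:0:\dots:0]$, we write its equation as
\[
f=x_0f_2(x)+f_3(x),\qquad x=(x_1,\dots,x_{n+1}),
\]
where $Q=\{f_2=0\}\subset\PP^n$ is a smooth quadric. The divisor $S=\{f_2=f_3=0\}$ of $Q$ is smooth too. Indeed, a relation $a\,df_2+df_3=0$ at $x\in S$ would make $[a:x]$ a second singular point of $X$.

An automorphism $g$ of $X$ is linear and fixes $o$. Write $g(x_0,x)=(ax_0+b(x),Ax)$, scaled so that $f\circ g=f$. Comparing coefficients of $x_0$ shows that $A$ preserves $Q$ and that $f_3(Ax)=f_3(x)$ on $Q$. We pass from $X$ to $S$ by the classical projection from the node, as in \cite[Section 5]{Pan}.

\begin{lemm}\label{project}
If $g$ acts trivially on $\Ho^n(X)$, then $A$ acts unipotently on $\Ho^{n-2}(S)$. If $A$ is scalar, then $g$ is the identity of $X$.
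\end{lemm}

\begin{proof}
The blow-up of $\PP^{n+1}$ at $o$ is a $\PP^1$-bundle over $\PP^n$, whose fiber over $x$ consists of the points $[s:tx]$. In it, the blow-up $\widetilde X$ of $X$ at $o$ has the equation $sf_2+tf_3=0$. So $\widetilde X$ is also the blow-up of $\PP^n$ along $S$, compatibly with $g$ and $A$. This proves the second assertion.

The exceptional divisor over $o$ is $Q$, so there is an equivariant exact sequence
\[
\Ho^n(X)=\Ho^n_c(X-o)\longrightarrow\Ho^n(\widetilde X)\longrightarrow\Ho^n(Q).
\]
The last group is zero for $n=3$ and is spanned by $h^2$ for $n=4$. Hence $g$ is unipotent on $\Ho^n(\widetilde X)$. By the blow-up formula, this group is equivariantly isomorphic to $\Ho^n(\PP^n)\oplus\Ho^{n-2}(S)$.
\end{proof}

\begin{theorem}\label{node}
If $n=3$ or $\chari(k)\neq3$, then $\Aut(X)$ acts faithfully on $\Ho^n(X)$.
\end{theorem}

\begin{proof}
Let $g$ act trivially. By Lemma \ref{project} we have $\Lef(A,S)=\Lef(\Id,S)$, and we must show that $A$ is scalar.

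If $n=3$, then $S$ is a curve of genus $4$, so $\Gamma_A\cdot\Delta_S=-6$. Distinct irreducible curves on a smooth surface meet nonnegatively, so $A$ fixes $S$ pointwise. As $S$ is connected and spans $\PP^3$, the matrix $A$ is scalar.

If $n=4$, apply Proposition \ref{log} to $S\subset Q$, with $d=3$. Since $\chari(k)\neq3$, the scheme $Z$ is the disjoint union of the schemes $Q\cap\PP(\ker(A-\zeta))$ for $\zeta^3=1$. Consider an eigenspace of dimension $m$. If its projectivization lies in $Q$, it contributes $e(m)$ to $\epsilon(Z)$. Otherwise $Q$ cuts out a divisor of class $2h$ on it, and the contribution is
\[
e'(m)=\int_{\PP^{m-1}}\frac{(1+h)^m}{1+3h}\cdot\frac{2h}{1+2h}=1-(-1)^m-2e(m).
\]
Explicitly,
\[
e'(1),\dots,e'(5)=0,\ 2,\ -4,\ 10,\ -20.
\]
The cohomology of the quadric threefold $Q$ is spanned by the powers of $h$. So $\Lef(A,Q)-\Lef(A,S)$ has the same value as for the identity, and $\epsilon(Z)=e'(5)=-20$. If $A$ were not scalar, every eigenspace would have dimension $m\leq4$ and would contribute at most $\frac52m$ in absolute value. This would give $|\epsilon(Z)|\leq\frac{25}{2}<20$.
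\end{proof}

Corollary \ref{smooth}, Theorem \ref{fano} and Theorem \ref{node} together prove Theorem \ref{main}.

\end{document}
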